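# Shortest confidence intervals for the proportion of variance explained, with and without data thinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perry, Panigrahi, Bien and Witten gave a selective confidence interval for the proportion of variance explained (PVE) by a sample principal component. Their interval is conservative, and it concerns the components of a deliberately noised copy of the data. We prove that their guarantee, coverage given the singular vectors, cannot be usefully met without this noise: the lower endpoint must then be zero with probability at least $1-\alpha$, whatever the signal. For every positive noise level we construct an interval with the same finite-sample guarantee as theirs. We also construct one for the PVE of the observed matrix, with finite-sample coverage given selection. For a well-separated, clearly selected component, both are asymptotically exact and as short as any valid interval can be, including the constant. This yields a sharp threshold for the amount of noise that conditioning on the singular vectors requires.

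*Keywords:* Selective Inference, Principal Component Analysis, Proportion of Variance Explained, Data Carving, Efficiency

## 1 Introduction

Principal component analysis (PCA) summarizes an $n\times p$ matrix $X$ by a few of its singular vectors, and each component is customarily reported with its proportion of variance explained (PVE). When $X$ is a noisy observation of a mean matrix $\Theta$, what matters is the share of $\Theta$ that a component captures. Perry, Panigrahi, Bien and Witten (2025) formalized this as
$$\mathrm{PVE}_k(X)=\frac{\{u_k(X)^\top\Theta\, v_k(X)\}^2}{\|\Theta\|_F^2},$$
where $u_k(X)$ and $v_k(X)$ are the $k$th sample singular vectors.

They sought an interval that is valid given these vectors, and given that a data-driven rule retained the $k$th component. Their main theorem provides one for a thinned matrix $X^{(1)}=X+cE'$, where $E'$ is fresh noise. It divides an exact interval for the numerator, built on Choi, Taylor and Tibshirani (2017), by an interval for the denominator computed from an independent matrix $X^{(2)}$. The result is conservative and does not concern the components of $X$ itself. They leave open how to choose $c$ and how to divide the error probability.

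Other work on this topic has different targets. Anderson (1963) and Yao and Lopes (2021) treat population covariance eigenvalues and their proportions. Bykhovskaya, Gorin and Sodin (2025) give asymptotic intervals for signal strengths. Neufeld, Perry and Witten (2026) review conditional inference in general. We know of no sharper interval for $\mathrm{PVE}_k$, and of no lower bound on its length.

Our contributions are as follows.

1. Without thinning, no interval that is valid given the singular vectors has a useful lower endpoint (Theorem 3.1).
2. For every $c>0$, we give an interval with the target and guarantee of Perry et al. that is asymptotically exact (Theorem 3.2).
3. We do the same for $\mathrm{PVE}_k(X)$ itself, conditioning on selection alone (Theorem 3.4).
4. We prove that neither interval can be shortened to first order (Theorem 3.5), and we determine how small $c$ can be at no cost (Corollary 3.6).

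The optimal length is simple to describe. Let the noise variance be one, let $\theta$ be the $k$th singular value of $\Theta$, and put $\lambda=\|\Theta\|_F^2$ and $\gamma=c^2/(1+c^2)$. Under Assumption 2.3 below, if $np+\lambda\gg n$, the optimal length divided by the PVE is asymptotic to
$$\frac{2z_{1-\alpha/2}}{\lambda}\left\{2np+4\lambda\Big(\frac{\lambda}{\theta^2}-1\Big)+\frac{2(n+p-2)}{\gamma^2}\right\}^{1/2}.$$
The last term is the price of conditioning on the singular vectors, and it is absent in Theorem 3.4. In the strong-signal limit, the 90% interval of Perry et al. with their default settings is about 4 times longer than this at a PVE of $0.5$, and over 10 times longer at a PVE of $0.9$.

Section 2 sets out the model and the conditional density. Section 3 contains the intervals and lower bounds, Section 4 treats computation for elbow rules, and Section 5 is a discussion. Proofs are in the Appendix.

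## 2 Preliminaries

### 2.1 The model and two notions of coverage

Let $X=\Theta+E$, where $n\ge p\ge2$ and $E$ has independent $N(0,\sigma^2)$ entries. As in Perry et al., $\sigma$ is known, and we take $\sigma=1$. The matrix $\Theta$ is arbitrary. Unmarked matrix norms and inner products are Frobenius.

For $c>0$, let $E'$ be an independent copy of $E$ and define
$$X^{(1)}=X+cE',\qquad X^{(2)}=X-E'/c,\qquad \gamma=\frac{c^2}{1+c^2},\qquad\sigma_1^2=1+c^2 .$$
The two matrices are independent with mean $\Theta$ and entrywise variances $\sigma_1^2$ and $1/\gamma$ (Rasines and Young, 2023). Also $X=(1-\gamma)X^{(1)}+\gamma X^{(2)}$. When $c=0$ we set $X^{(1)}=X$, and there is no $X^{(2)}$.

Let $(s,u,v)$ be the $k$th singular triple of $X^{(1)}$, and let $s_1$ be its largest singular value. Put
$$w=uv^\top,\qquad \delta=\langle\Theta,w\rangle,\qquad \lambda=\|\Theta\|^2,\qquad \rho=\delta^2/\lambda=\mathrm{PVE}_k(X^{(1)}),$$
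with $\rho=0$ if $\Theta=0$.

A Borel rule $r$, applied to the singular values, chooses how many components to retain. Let $S$ be the set of matrices for which $k\le r$, assumed to have positive measure. We also write $S$ for the event $X^{(1)}\in S$. The *margin* $\operatorname{mar}(x)$ is the distance from a matrix $x$ to the complement of $S$. It is infinite if there is no selection.

A closed interval CI, possibly randomized, is

- *conditionally valid* if $\Pr_\Theta(\rho\in \mathrm{CI}\mid w,S)\ge1-\alpha$ for all $\Theta$ and almost every $w$;
- *selectively valid* if $\Pr_\Theta(\rho\in \mathrm{CI}\mid S)\ge1-\alpha$ for all $\Theta$.

The first is the guarantee of Perry et al., and it implies the second.

### 2.2 The conditional density

Given $w$, every matrix has the orthogonal decomposition
$$A=\langle A,w\rangle w+A_\circ+A_\times,\qquad A_\circ=(I-uu^\top)A(I-vv^\top).$$
The last two blocks have dimensions $N_\circ=(n-1)(p-1)$ and $N_\times=n+p-2$. Hence
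$$\lambda=\delta^2+\mu+\nu,\qquad \mu=\|\Theta_\circ\|^2,\qquad\nu=\|\Theta_\times\|^2 .$$
Write $X^{(1)}=sw+Y$, so that $Y=X^{(1)}_\circ$. Let $y_1\ge\dots\ge y_{p-1}$ be the singular values of $Y$, with $y_0=\infty$ and $y_p=0$. Sums and products over $j$ run from $1$ to $p-1$. Define
$$\omega(t,Y)=t^{n-p}\prod_j|t^2-y_j^2|\;\mathbb 1\{y_k<t<y_{k-1}\}.$$

**Proposition 2.1 (The density given $w$).** *Given $w$ and $S$, the pair $(s,Y)$ has density proportional to*
$$\exp\left\{-\frac{(s-\delta)^2+\|Y-\Theta_\circ\|^2}{2\sigma_1^2}\right\}\omega(s,Y)\,\mathbb 1\{sw+Y\in S\}.$$

Thus $Y$ follows the law $N(\Theta_\circ,\sigma_1^2I)$ reweighted by $h_\delta$, where
$$h_x(Y)=\int e^{-(t-x)^2/(2\sigma_1^2)}\,\omega(t,Y)\,\mathbb 1\{tw+Y\in S\}\,dt .\tag{2.1}$$
Let $F_x(\cdot\mid Y)$ be the distribution function of the normalized integrand, and put
$$Z_1(x)=\Phi^{-1}\{F_x(s\mid Y)\},\qquad C_{\alpha_1}=\{x:|Z_1(x)|\le z_{1-\alpha_1/2}\}.$$
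Given $(w,Y,S)$, the variable $Z_1(\delta)$ is standard normal. The function $Z_1$ is decreasing, because (2.1) defines an exponential family. The set $C_{\alpha_1}$ is the numerator interval of Perry et al.

To use $Y$ for inference we must control the weight $h_\delta$. For $\varepsilon\in(0,1)$, define
$$\Lambda_\varepsilon(a)=\frac{e^{2\varepsilon}a}{\Phi\{\Phi^{-1}(a)+1/\varepsilon\}},\qquad 0<a<1 .$$
This function is continuous and increases from $0$ to $e^{2\varepsilon}$. It tends to the identity as $\varepsilon\to0$, uniformly by monotonicity.

**Lemma 2.2 (Reweighted Gaussian laws).** *Let $Y$ be Gaussian with covariance $\sigma_1^2I$, and let $h\ge0$ be integrable. Suppose that $h(y')\ge e^{-2\varepsilon}h(y)$ whenever $y\in G$ and $\|y'-y\|\le\sigma_1/\varepsilon$. If $0\le\pi\le1$ and $\mathbb E\pi(Y)\le a$, then*
$$\mathbb E\{h(Y)\pi(Y)\mathbb 1_G(Y)\}\le\Lambda_\varepsilon(a)\,\mathbb Eh(Y).$$

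The lemma is a direct consequence of Gaussian isoperimetry, and we use it only as a tool. The idea that a stable selection needs little correction appears in Zrnic and Jordan (2023) and Zrnic and Fithian (2024).

### 2.3 The asymptotic regime

Our finite-sample coverage guarantees need no further conditions. Lengths are evaluated along sequences in which $n,p,k,\Theta,c$ and $r$ may all vary. Let $\theta_j$ be the singular values of $\Theta$, and put $\theta=\theta_k$.

**Assumption 2.3.**

1. $\kappa\le\theta^2/\lambda\le1-\kappa$ for a constant $\kappa>0$.
2. $\min_{j\ne k}|\theta^2-\theta_j^2|\gg\sqrt{p(n+\lambda)}$.
3. $\operatorname{mar}(X^{(1)})\to\infty$ in probability.
4. Either $c=0$ throughout, or $c>0$ is bounded, $\gamma\lambda\gg\sqrt n$ and $n+\gamma^2\lambda\to\infty$.

There is no condition on the rank of $\Theta$ or on $n/p$. The regime includes fixed matrices with vanishing noise, fixed $p$ with $n\to\infty$, and proportional dimensions.

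For $c>0$, define $\bar\delta=\theta^2/\sqrt{\theta^2+n\sigma_1^2}$ and
$$J_1(x)=\frac{1-\gamma}2\left(1+\frac{x}{\sqrt{x^2+4n\sigma_1^2}}\right),\qquad J(x)=J_1(x)+\gamma,$$
$$V(\mu,\nu)=2N_\circ+4\mu+\frac{2N_\times}{\gamma^2}+\frac{4\nu}{\gamma}.$$
We use the same $\bar\delta$ and $J_1$ when $c=0$. The relative standard errors are given by
$$\varsigma_c^2=\frac{(2/\bar\delta-2\bar\delta/\lambda)^2}{J(\bar\delta)}+\frac{V(\lambda-\theta^2,\theta^2-\bar\delta^2)}{\lambda^2}\qquad(c>0),$$
$$\varsigma_0^2=4\Big(\frac1{\theta^2}-\frac1\lambda\Big)+2n\Big(\frac2{\theta^2}-\frac1\lambda\Big)^2+\frac{2n(p-1)}{\lambda^2}.$$
Under Assumption 2.3, $\lambda^2\varsigma_0^2\asymp np+\lambda$ and $\lambda^2\varsigma_c^2\asymp np+\lambda+n/\gamma^2$. Both standard errors tend to zero.

## 3 Confidence intervals for the PVE

### 3.1 Conditional validity requires thinning

The density in Proposition 2.1 does not involve $\Theta_\times$, but $\rho$ does. This leads to a nonexistence result in the spirit of Gleser and Hwang (1987).

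**Theorem 3.1 (No conditional lower limit without thinning).** *Let $c=0$, and let $[L,U]\subseteq[0,1]$ be conditionally valid. Then, for almost every $w$ and every $\Theta$,*
$$\Pr\nolimits_\Theta(L=0\mid w,S)\ge1-\alpha .$$

One must therefore either thin or give up conditioning on $w$. We treat both options.

### 3.2 An interval for the thinned matrix

Let $c>0$. Only $\nu$ has to be learned from $X^{(2)}$ alone. For $\delta$ and $\mu$ we use both matrices, as in data carving (Fithian, Sun and Taylor, 2014).

Fix $\varepsilon\in(0,1)$ and positive levels with $\alpha_0+\alpha_1+\alpha_2=\alpha$. Let $a$ solve $\Lambda_\varepsilon(a)=\alpha_0$. Call $t\in(y_k,y_{k-1})$ *stable* if
$$\min_j|t-y_j|\ge3\sigma_1\sqrt p/\varepsilon^2\quad\text{and}\quad\operatorname{mar}(tw+Y)>\sigma_1/\varepsilon .$$
Call $Y$ *$x$-regular* if the stable points have probability at least $e^{-\varepsilon}$ under $F_x(\cdot\mid Y)$.

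Now regard $\vartheta=(\delta,\mu,\nu)\in\mathbb R\times[0,\infty)^2$ as a candidate value, with $\lambda=\delta^2+\mu+\nu$. Define
$$Z_2=\sqrt\gamma\,(\langle X^{(2)},w\rangle-\delta),\qquad R=\|X_\circ\|^2-N_\circ-\mu,\qquad Q=\|X^{(2)}_\times\|^2-N_\times/\gamma-\nu,$$
and, for $\delta>0$,
$$W(\vartheta)=\Big(\frac2\delta-\frac{2\delta}\lambda\Big)\frac{\sqrt{J_1(\delta)}\,Z_1(\delta)+\sqrt\gamma\,Z_2}{J(\delta)}-\frac{R+Q}{\lambda}.$$

The *reference law* replaces the conditional law of $Y$ by $N(\Theta_\circ,\sigma_1^2I)$. Under it, $Z_1,Z_2,R,Q$ are independent, the first two are standard normal, and
$$\|X_\circ\|^2\sim\chi^2_{N_\circ}(\mu),\qquad\gamma\|X_\times^{(2)}\|^2\sim\chi^2_{N_\times}(\gamma\nu).$$
Let $q(\vartheta)$ be the $1-(1-\varepsilon)a$ quantile of $|W|$ under this law.

Let $\mathcal C$ be the set of $\vartheta$ satisfying the following conditions.

- **(T1)** $\delta\in C_{\alpha_1}$, and $\lambda$ lies in the level $1-\alpha_2$ noncentral chi-squared interval based on $\gamma\|X^{(2)}\|^2\sim\chi^2_{np}(\gamma\lambda)$.
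- **(T2)** If $\delta>0$ and $Y$ is $\delta$-regular, then $|R|+|Q|\le\{2V(\mu,\nu)/(\varepsilon a)\}^{1/2}$ and $|W(\vartheta)|\le q(\vartheta)$.

Let $\mathrm{CI}_c$ be the closed convex hull of $\{\delta^2/\lambda:\vartheta\in\mathcal C\}$. Condition (T1) is the construction of Perry et al. Here it serves, with the first inequality in (T2), to localize the nuisance parameters in the manner of Berger and Boos (1994).

**Theorem 3.2 (Conditional coverage and length).**

*(i) For all $n,p,k,r$ and $c>0$, the interval $\mathrm{CI}_c$ is conditionally valid. It is contained in the interval of Perry et al. with levels $(\alpha_1,\alpha_2)$.*

*(ii) Let $\ell>2z_{1-\alpha/2}$, and fix $\varepsilon,\alpha_1,\alpha_2$ small enough in terms of $\alpha$ and $\ell$. Under Assumption 2.3,*
$$\Pr(|\mathrm{CI}_c|\le\ell\rho\,\varsigma_c)\to1,\qquad\limsup\Pr(\rho\in\mathrm{CI}_c)\le2\Phi(\ell/2)-1 .$$

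Letting the tuning constants tend to zero slowly thus gives limiting coverage exactly $1-\alpha$, and length at most $\{2z_{1-\alpha/2}+o_P(1)\}\rho\varsigma_c$.

### 3.3 An interval for the observed matrix

Let $c=0$. The exact pivots for $\delta$ and $\lambda$ are now dependent, and their joint law is not known. We overcome this by comparing a statistic for $\delta$ with a quadratic form in the noise. Define
$$f_j=\frac{s^2+y_j^2}{s^2-y_j^2},\qquad\widehat\Xi(x)=s(s-x)-n-\sum_jf_j .$$

**Lemma 3.3 (A finite-sample Stein identity).** *Fix a unit vector $v_0$, $\tau>0$ and $\beta\in(0,1)$. Put $\Xi=\langle Ev_0,Xv_0\rangle-n$ and $\zeta=\sin\angle(v,v_0)$. With probability at least $1-2\beta$, either $\tau\max_j|f_j|>1/4$ or*
$$|\widehat\Xi(\delta)-\Xi|\le\frac{\log(1/\beta)}\tau+\tau\Big(4\sum_jf_j^2+2s_1^2\zeta^2+2s_1\zeta\|Ev_0\|\Big).$$

Take $v_0$ to be a $k$th right singular vector of $\Theta$, and suppose $\theta>0$. With $e\sim N(0,I_n)$ and an independent $T\sim\chi^2_{n(p-1)}(\lambda-\theta^2)$,
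$$W_*:=\frac{2\Xi}{\theta^2}-\frac{\|X\|^2-np-\lambda}{\lambda}\overset d=\Big(\frac2{\theta^2}-\frac2\lambda\Big)\theta e_1+\Big(\frac2{\theta^2}-\frac1\lambda\Big)(\|e\|^2-n)-\frac{T-\mathbb ET}\lambda .$$
This law depends only on $(\theta,\lambda)$ and has variance $\varsigma_0^2$.

Fix $\varepsilon\in(0,1)$ and positive levels with $\alpha_0+\alpha_1=\alpha$. Again let $\Lambda_\varepsilon(a)=\alpha_0$, and let $q_0(\theta,\lambda)$ be the $1-(1-\varepsilon)a$ quantile of $|W_*|$. For a candidate $\lambda$, put
$$\beta=\frac{\varepsilon a}6,\qquad b=2\sqrt p+\sqrt{2\log(1/\beta)},\qquad\eta=2b(\sqrt\lambda+\sqrt n)+b^2,\qquad\tau=\frac1{\varepsilon\sqrt{n+\lambda}},$$
$$\bar\zeta=\frac{2\eta}{\min_j|s^2-y_j^2|},\qquad D=\frac{\log(1/\beta)}\tau+\tau\Big\{4\sum_jf_j^2+2s_1^2\bar\zeta^2+2s_1\bar\zeta(\sqrt n+b)\Big\}.$$

Let $\mathcal C_0$ be the set of $(\delta,\theta,\lambda)$ with $\delta\in C_{\alpha_1}$, $\theta\geq0$ and $\max(\delta^2,\theta^2)\le\lambda$ that, whenever $\operatorname{mar}(X)>1/\varepsilon$, also satisfy the following.

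- **(U1)** $\|X\|^2$ lies between the $\beta/2$ and $1-\beta/2$ quantiles of $\chi^2_{np}(\lambda)$.
- **(U2)** $|s^2-n-\theta^2|\le\eta$.
- **(U3)** If $\theta>0$ and $\tau\max_j|f_j|\le1/4$, then
$$\left|\frac{2\widehat\Xi(\delta)}{\theta^2}-\frac{\|X\|^2-np-\lambda}\lambda\right|\le q_0(\theta,\lambda)+\frac{2D}{\theta^2}.$$

Let $\mathrm{CI}_0$ be the closed convex hull of the values $\delta^2/\lambda$ over $\mathcal C_0$.

**Theorem 3.4 (Selective coverage and length without thinning).**

*(i) For all $n,p,k$ and $r$, the interval $\mathrm{CI}_0$ is selectively valid for $\mathrm{PVE}_k(X)$.*

*(ii) Let $\ell>2z_{1-\alpha/2}$, and fix $\varepsilon,\alpha_1$ small enough in terms of $\alpha,\ell$ and $\kappa$. Under Assumption 2.3,*
$$\Pr(|\mathrm{CI}_0|\le\ell\rho\,\varsigma_0)\to1,\qquad\limsup\Pr(\rho\in\mathrm{CI}_0)\le2\Phi(\ell/2)-1 .$$

### 3.4 Optimality and the choice of $c$

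The following bound holds along every sequence in the regime, not only in the worst case.

**Theorem 3.5 (No valid interval is shorter).** *Let Assumption 2.3 hold, and let $\ell<2z_{1-\alpha/2}$. If $c>0$ and CI is conditionally valid, or if $c=0$ and CI is selectively valid, then*
$$\limsup\Pr(|\mathrm{CI}|\le\ell\rho\,\varsigma_c)<1 .$$

**Corollary 3.6 (The price of conditioning).** *Under Assumption 2.3 with $c>0$,*
$$\lambda^2\varsigma_c^2=\lambda^2\varsigma_0^2+\frac{2(n+p-2)}{\gamma^2}+O(n/\gamma).$$
*Hence, for $c\to0$, we have $\varsigma_c/\varsigma_0\to1$ if and only if $c\gg(p+\lambda/n)^{-1/4}$.*

**Remark 3.7 (Comparison with Perry et al.).** Suppose that $c>0$ is fixed and $\lambda\gg np$, under Assumption 2.3. By (A.5) below and the normal approximation to $\|X^{(2)}\|^2$, their interval is longer than the optimum by the asymptotic factor
$$\frac{z_{1-\alpha_1/2}/\sqrt{1-\gamma}+z_{1-\alpha_2/2}\sqrt{\rho/\gamma}}{z_{1-\alpha/2}\sqrt{1-\rho}} .$$
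For their choices $c=1$, $\alpha_1=0.075$ and $\alpha_2=0.025$, this is $4.1$ at $\rho=0.5$ and $10.6$ at $\rho=0.9$.

## 4 Computation for elbow rules

Each endpoint solves a three-variable optimization problem whose constraints involve one-dimensional integrals and laws of Gaussian quadratic forms. The rule $r$ enters through (2.1) and through the margin. The coverage proofs allow any lower bound in place of the margin.

By Mirsky's inequality, a perturbation of norm $t$ moves the vector of singular values by at most $t$. It therefore moves the vector of their squares by at most $2s_1t+t^2$. This gives explicit bounds for both rules used by Perry et al.

**The second derivative rule.** This rule maximizes the second difference of the squared singular values. Let $\Gamma>0$ be the largest second difference at a position that selects $k$, minus the largest at a position that does not. The perturbation changes $\Gamma$ by at most $8(2s_1t+t^2)$. So the margin is at least $\sqrt{s_1^2+\Gamma/8}-s_1$. By (A.2) below, part 3 of Assumption 2.3 holds if the value of $\Gamma$ at $\Theta$ is much larger than $\sqrt{p(n+\lambda)}$.

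**The rule of Zhu and Ghodsi (2006).** This rule splits the squared singular values into two groups so as to minimize the within-group sum of squares. The square root of that sum is 1-Lipschitz in the squared singular values. Let $\Gamma>0$ be its minimum over splits that do not select $k$, less its minimum over splits that do. The margin is at least $\sqrt{s_1^2+\Gamma/2}-s_1$.

## 5 Discussion

For a separated component, we have determined the shortest attainable length of an interval for the PVE at every level of thinning. This answers, to first order, the question of Perry et al. about tuning. Nearly all of the error probability should go to one joint statistic. When $p+\lambda/n\to\infty$, the constant $c$ may tend to zero at no cost, provided it stays well above $(p+\lambda/n)^{-1/4}$.

Several problems remain. We assume Gaussian noise of known variance. The optimal length is not determined here for nearly tied singular values, for components near the detection threshold, for $\theta^2/\lambda$ tending to $0$ or $1$, or for borderline selections. Our intervals remain valid in those cases. However, $\mathrm{CI}_c$ may then give no improvement on (T1), and $\mathrm{CI}_0$ may be $[0,1]$. The constants in (T2) and (U3) are not optimized, and we make no claim about performance at moderate signal strength.

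## Appendix A: Proofs

### A.1 Proofs for Section 2

**Proof of Proposition 2.1.** In singular value coordinates, Lebesgue measure on $n\times p$ matrices is proportional to
$$\prod_is_i^{n-p}\prod_{i<l}(s_i^2-s_l^2)\,ds$$
times the invariant measures on the singular vectors (Choi et al., 2017, Lemma 1). This Jacobian is $\omega(s,Y)$ times the corresponding Jacobian for the $(n-1)\times(p-1)$ matrix $Y$. Hence Lebesgue measure is proportional to $\omega(s,Y)\,ds\,dY\,dw$, with $dw$ the invariant measure. Finally,
$$\|X^{(1)}-\Theta\|^2=(s-\delta)^2+\|Y-\Theta_\circ\|^2+\nu,$$
and $\nu$ is constant given $w$. ∎

**Proof of Lemma 2.2.** For $t>0$, let $A_t=G\cap\{h>t\}$ have probability $\Phi(x)$. Its $(\sigma_1/\varepsilon)$-neighborhood lies in $\{h>e^{-2\varepsilon}t\}$. By the Gaussian isoperimetric inequality (Borell, 1975), this neighborhood has probability at least $\Phi(x+1/\varepsilon)$. The ratio $\Phi(x)/\Phi(x+1/\varepsilon)$ is increasing in $x$, so
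$$\mathbb E(\pi\mathbb 1_{A_t})\le\min\{a,\Phi(x)\}\le e^{-2\varepsilon}\Lambda_\varepsilon(a)\,\Phi(x+1/\varepsilon)\le e^{-2\varepsilon}\Lambda_\varepsilon(a)\Pr(h>e^{-2\varepsilon}t).$$
Integrate over $t>0$. ∎

### A.2 Proofs of the finite-sample results

**Proof of Theorem 3.1.** We first show, for any $c\ge0$, that the exceptional set of $w$ in the definition of conditional validity can be chosen independently of $\Theta\ne0$.

Discard the null sets belonging to a countable dense set of matrices $\Theta$. For each remaining $w$, the conditional law given by Proposition 2.1 is continuous in $\Theta$ in total variation, by Scheffé's lemma. The target $\rho$ is also continuous. Since the interval is closed, Fatou's lemma shows that its conditional coverage is upper semicontinuous in $\Theta$. It is therefore at least $1-\alpha$ for all $\Theta\neq0$.

Now let $c=0$ and fix such a $w$. Take $B=B_\times\ne0$. The conditional law of $X$ is the same under every $\Theta+tB$, and the corresponding target $\rho_t$ tends to zero as $t\to\infty$. Thus $\Pr_\Theta(L\le\rho_t\mid w,S)\ge1-\alpha$ for all large $t$. Let $t\to\infty$. ∎

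**Proof of Theorem 3.2(i).** Containment is immediate from (T1), which fails at the true $\vartheta$ with conditional probability at most $\alpha_1+\alpha_2$.

Let $t$ be stable for $Y$, and let $Y'$ be a matrix in the $\circ$ block with $\|Y'-Y\|\le\sigma_1/\varepsilon$. Then $tw+Y'\in S$. Mirsky's inequality gives $\sum_j|y_j'-y_j|\le\sqrt p\,\sigma_1/\varepsilon$. On the segment from $y$ to $y'$, every coordinate stays at least $2\sigma_1\sqrt p/\varepsilon^2$ from $t$. Since
$$\big|\partial_{y_j}\log|t^2-y_j^2|\big|\le2/|t-y_j|,\tag{A.1}$$
we obtain $\omega(t,Y')\ge e^{-\varepsilon}\omega(t,Y)$. If $Y$ is $\delta$-regular, integrating over stable $t$ gives $h_\delta(Y')\ge e^{-2\varepsilon}h_\delta(Y)$.

Let $\pi(Y)$ be the probability, given $(w,Y,S)$, that one of the inequalities in (T2) fails at the true $\vartheta$. Given $Y$, the pair $(Z_1(\delta),X^{(2)})$ has the same distribution under the true and reference laws. Under the reference law, $\mathbb E(|R|+|Q|)^2\le2V$. Markov's inequality and the definition of $q$ then give $\mathbb E\pi\le\varepsilon a+(1-\varepsilon)a=a$.

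Apply Lemma 2.2 with $h=h_\delta$ and $G$ the set of $\delta$-regular matrices. It shows that (T2) fails with conditional probability at most $\Lambda_\varepsilon(a)=\alpha_0$. ∎

**Proof of Lemma 3.3.** Put $\Pi=vv^\top$, $\Pi_0=v_0v_0^\top$ and $\mathcal O=\{X:\tau\max_j|f_j|\le1/4\}$. Since $|f_j|\ge1$, we may assume $\tau\le1/4$. For $t=\pm\tau$, let $t'=t/(1+t)$. Consider the map
$$X\mapsto X(I+t\Pi)(I+t\Pi_0)^{-1}=X+XA,\qquad A=t(\Pi-\Pi_0)+tt'(I-\Pi)\Pi_0 .$$

The factor $I+t\Pi$ multiplies $s$ by $1+t$ and leaves $(w,Y)$ unchanged, provided the ordering of the singular values is preserved. To check this, write
$$\frac{(1+t)^2s^2-y_j^2}{(1+t)(s^2-y_j^2)}=1+x_j,\qquad x_j=tf_j-\frac{tt'y_j^2}{s^2-y_j^2}.$$
On $\mathcal O$ we have $|x_j|\le\frac43|tf_j|\le\frac13$. The ordering is therefore preserved, and the map is injective on $\mathcal O$.

By the proof of Proposition 2.1, the first factor has Jacobian $(1+t)^n\prod_j(1+x_j)$. The second is linear, with Jacobian $(1+t)^{-n}$. Changing variables in the integral of the Gaussian density gives
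$$\mathbb E\Big[\mathbb 1_{\mathcal O}\prod_j(1+x_j)\exp\{-\langle E,XA\rangle-\|XA\|^2/2\}\Big]\le1 .$$

We bound the logarithm of the integrand on $\mathcal O$. From $\log(1+x)\ge x-x^2$ for $|x|\le1/3$,
$$\sum_j\log(1+x_j)\ge t\sum_jf_j-4t^2\sum_jf_j^2 .$$
Next, $\|\Pi-\Pi_0\|=\sqrt2\zeta$ and $\|(I-\Pi)\Pi_0\|=\zeta$, so $\|XA\|\le2|t|s_1\zeta$. Also
$$\langle E,X(\Pi-\Pi_0)\rangle=s(s-\delta)-\Xi-n,\qquad|\langle E,X(I-\Pi)\Pi_0\rangle|\le s_1\zeta\|Ev_0\| .$$
The logarithm is thus at least
$$-t\{\widehat\Xi(\delta)-\Xi\}-t^2\Big(4\sum_jf_j^2+2s_1^2\zeta^2+2s_1\zeta\|Ev_0\|\Big).$$
Apply Markov's inequality for each sign of $t$. ∎

**Proof of Theorem 3.4(i).** For a standard Gaussian $n\times p$ matrix, each of the bounds $s_{\max}\le\sqrt n+\sqrt p+t$ and $s_{\min}\ge\sqrt n-\sqrt p-t$ fails with probability at most $e^{-t^2/2}$ (Davidson and Szarek, 2001, Theorem II.13). Apply both to $E$. Apply the first also to $U_\Theta^\top E$, where $U_\Theta$ holds $p$ left singular vectors of $\Theta$. With probability at least $1-3\beta$,
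$$\|E\|_{\rm op}\le\sqrt n+b,\qquad\|\Theta^\top E\|_{\rm op}\le b\sqrt\lambda,\qquad\|X^\top X-\Theta^\top\Theta-nI\|_{\rm op}\le\eta .\tag{A.2}$$
On this event, Weyl's inequality gives (U2). As in Yu, Wang and Samworth (2015), we also have
$$\zeta\min_j|s^2-y_j^2|\le\|(X^\top X-s^2I)v_0\|\le2\eta,$$
so $\zeta\le\bar\zeta$.

Combine this with Lemma 3.3. Unconditionally, the true triple violates one of (U1)–(U3) with probability at most $\beta+3\beta+2\beta+(1-\varepsilon)a=a$. Apply Lemma 2.2 to $X$, with $h=\mathbb 1_S$ and $G=\{\operatorname{mar}>1/\varepsilon\}$. Given $S$, the probability that these conditions are imposed and violated is at most $\alpha_0$. Finally, $\Pr(\delta\notin C_{\alpha_1}\mid S)=\alpha_1$. ∎

### A.3 Proofs of the upper bounds on length

Assumption 2.3 is in force from now on. It implies $\Pr(S)\to1$ and $\lambda\gg\sqrt{p(n+\lambda)}$. We often use the following fact. A sum of independent terms $A\xi+B(\xi^2-1)$, with $\xi\sim N(0,1)$, is asymptotically normal if the largest $|B|$ is negligible relative to its standard deviation.

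**Lemma A.1 (Typical data).** *Let $g=\min_j|s-y_j|$. In probability,*
$$g/\sqrt p\to\infty,\qquad s^2/(\theta^2+n\sigma_1^2)\to1,\qquad\delta/\bar\delta\to1 .$$
*Moreover, $s_1^2=O_P(n+\lambda)$, $\ \mu=\lambda-\theta^2+o_P(\lambda)$ and $\nu=\theta^2-\bar\delta^2+o_P(\sqrt{n\lambda})$.*

*Proof.* Write $X^{(1)}=\Theta+E^{(1)}$. By (A.2), rescaled, both $\Theta^\top E^{(1)}$ and $X^{(1)\top}X^{(1)}-\Theta^\top\Theta-n\sigma_1^2I$ have operator norm $O_P\{\sqrt{p(n+\lambda)}\}=o_P(\lambda)$. Weyl's inequality gives the claims about $s$ and $s_1$. It also gives the claim about $g$, since $g\ge\min_j|s^2-y_j^2|/(2s_1)$.

The same bounds give $\|\Theta^\top\Theta v-\theta^2v\|=o_P(\lambda)$, and hence
$$s\,\Theta^\top u=\Theta^\top X^{(1)}v=\theta^2v+o_P(\lambda).$$
It follows that $s\delta=\theta^2+o_P(\lambda)$ and $\|(I-vv^\top)\Theta^\top u\|^2=o_P(\lambda)$. Therefore
$$\mu=\lambda-\|\Theta v\|^2-\|(I-vv^\top)\Theta^\top u\|^2=\lambda-\theta^2+o_P(\lambda),$$
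and $\nu-(\theta^2-\bar\delta^2)=o_P(\lambda)$. This last difference is also $O_P(n)$. Indeed, $\nu=\|E^{(1)}_\times\|^2\le2\|E^{(1)}\|_{\rm op}^2$ and $0\le\theta^2-\bar\delta^2\le n\sigma_1^2$. Take the geometric mean of the two bounds. ∎

Define
$$\psi_x(t)=\frac{(t-x)^2}{2\sigma_1^2}-\log\omega(t,Y),\qquad\mathcal I=1+\frac{n\sigma_1^2}{\theta^2+n\sigma_1^2}.$$
Direct substitution shows that $J_1(\bar\delta)=1/(\sigma_1^2\mathcal I)$.

**Lemma A.2 (Local normality of $s$).** *Consider a sequence $(t_0,Y,x)$ with $t_0\in(y_k,y_{k-1})$ such that*
$$\min_j|t_0-y_j|/\sqrt p\to\infty,\qquad\operatorname{mar}(t_0w+Y)\to\infty,\qquad t_0^2/(\theta^2+n\sigma_1^2)\to1,\tag{A.3}$$
*and $\psi_x'(t_0)=O(1)$. Then $F_x(\cdot\mid Y)$ is within $o(1)$ in total variation of*
$$N\big(t_0-\sigma_1^2\psi_x'(t_0)/\mathcal I,\ \sigma_1^2/\mathcal I\big).\tag{A.4}$$
*Moreover, $h_x(Y)\asymp e^{-\psi_x(t_0)}$, and $Y$ is eventually $x$-regular for each fixed $\varepsilon$.*

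*Proof.* On $(y_k,y_{k-1})$,
$$\psi_x''(t)=\sigma_1^{-2}+\frac{n-p}{t^2}+\sum_j\{(t-y_j)^{-2}+(t+y_j)^{-2}\}\ge\sigma_1^{-2}.$$
For $t-t_0$ in any bounded set, $\psi_x''(t)=\mathcal I/\sigma_1^2+o(1)$, and $t$ is eventually stable. The lower bound on $\psi''_x$ supplies a Gaussian envelope for $e^{\psi_x(t_0)-\psi_x(t)}$. All claims follow by dominated convergence along subsequences. ∎

Apply the lemma with $t_0=s$, and put $\hat\delta=s-\sigma_1^2\,\partial_t\log\omega(s,Y)$. Uniformly for $x-\hat\delta$ in bounded sets,
$$Z_1(x)=\sqrt{J_1(\bar\delta)}\,(\hat\delta-x)+o_P(1).\tag{A.5}$$
Since $Z_1$ is monotone and $Z_1(\delta)=O_P(1)$, we get $\hat\delta-\delta=O_P(1)$. Likewise, all $x\in C_{\alpha_1}$ are within $O_P(1)$ of $\delta$. With probability tending to one, $\delta$ and all such $x$ are positive, and $Y$ is regular for each of them.

**Proof of Theorem 3.2(ii).** By Lemma 2.2, for each $\varepsilon$, the total variation distance between the true and reference laws given $(w,S)$ is at most
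$$\sup_{a'}\{\Lambda_\varepsilon(a')-a'\}+\Pr(Y\text{ is not $\delta$-regular}\mid w,S).\tag{A.6}$$
This distance therefore tends to zero in probability.

Let $\vartheta$ be the true value, and write $V=V(\mu,\nu)$. By Lemma A.1 and $\sqrt{n\lambda}/\gamma\le\lambda+n/\gamma^2$, the reference variance of $W(\vartheta)$ is $\{1+o_P(1)\}\varsigma_c^2$. Also $\gamma\lambda\varsigma_c\to\infty$, by part 4 of the assumption. Hence $W(\vartheta)/\varsigma_c$ is asymptotically standard normal, and $R,Q=O_P(\sqrt V)$.

With probability tending to one, every $\vartheta'\in\mathcal C$ satisfies both inequalities in (T2). The estimates below are uniform over such $\vartheta'$. We know that $\delta'-\delta=O_P(1)$. Put $d=|\mu'-\mu|+|\nu'-\nu|$. Since $V(\mu',\nu')\le V+4d/\gamma$, the first inequality in (T2) gives
$$d\le O_P(\sqrt V)+O(\sqrt{d/\gamma}).$$
As $\gamma\sqrt V\to\infty$, this yields $d=O_P(\sqrt V)$ and $V(\mu',\nu')/V\to1$. Consequently
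$$q(\vartheta')/\varsigma_c\to z':=z_{1-(1-\varepsilon)a/2}.$$

The relative changes in $\delta$ and $\lambda$ are $O_P(\varsigma_c)$. By (A.5) and Taylor expansion, with $\rho'=\delta'^2/\lambda'$,
$$\begin{aligned}W(\vartheta')&=W(\vartheta)-\Big(\frac2\delta-\frac{2\delta}\lambda\Big)(\delta'-\delta)+\frac{\mu'-\mu+\nu'-\nu}\lambda+o_P(\varsigma_c)\\&=W(\vartheta)-\log(\rho'/\rho)+o_P(\varsigma_c).\end{aligned}$$
Thus every $\rho'\in\mathrm{CI}_c$ satisfies $|\log(\rho'/\rho)-W(\vartheta)|\le\{z'+o_P(1)\}\varsigma_c$. Both claims follow, since $z'\to z_{1-\alpha/2}$ as $\varepsilon,\alpha_1,\alpha_2\to0$. ∎

**Proof of Theorem 3.4(ii).** We have $|f_j|\le s_1/g$, so $\sum_jf_j^2=o_P(n+\lambda)$. Also $\zeta\to0$ in probability. Lemma 3.3, with $\tau=K/\sqrt{n+\lambda}$ and $K$ arbitrarily large, gives
$$\widehat\Xi(\delta)-\Xi=o_P(\sqrt{n+\lambda}).\tag{A.7}$$

Uniformly over $(\delta',\theta',\lambda')\in\mathcal C_0$, we have $\delta'-\delta=O_P(1)$. Condition (U1) gives $\lambda'-\lambda=O_P(\lambda\varsigma_0)$, and (U2) then gives $\theta'/\theta\to1$. Hence (U3) is imposed with probability tending to one, and
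$$q_0(\theta',\lambda')/\varsigma_0\to z',\qquad D=\{\varepsilon\log(1/\beta)+o_P(1)\}\sqrt{n+\lambda}.$$
By (A.7) and $s\delta/\theta^2\to1$, the statistic in (U3) equals
$$W_*-\frac{2s(\delta'-\delta)}{\theta^2}+\frac{\lambda'-\lambda}\lambda+o_P(\varsigma_0)=W_*-\log(\rho'/\rho)+o_P(\varsigma_0).$$
Here $W_*/\varsigma_0$ is asymptotically standard normal. Finally, $\sqrt{n+\lambda}/\theta^2\le C_\kappa\varsigma_0$ for a constant $C_\kappa$, and $\varepsilon\log(1/\beta)\to0$ as $\varepsilon\to0$. Conclude as in the previous proof. ∎

### A.4 Proofs of the lower bounds

We combine Gaussian priors, as in signal detection (Ingster and Suslina, 2003), with Le Cam's lemmas (van der Vaart, 1998, Chapter 6).

**Lemma A.3 (A least favorable family).** *Let $x_i=M_i+e_i$, for at most three indices $i$, be independent with $e_i\sim N(0,I_{N_i})$. Suppose that $B_i\to0$ and that*
$$\Delta=\sum_i\{A_i\langle M_i,e_i\rangle+B_i(\|e_i\|^2-N_i)/2\}$$
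*has variance tending to one. Fix $H>0$. For $t\in[0,H]$, let $\mathbb P_t$ be the law under which the means are first drawn as*
$$M_i^t=(1+tA_i)M_i+(H|B_i|+tB_i)^{1/2}G_i,$$
*with independent standard Gaussian vectors $G_i$. Then the following hold.*

*(a) The law of the data under $\mathbb P_t$ is contiguous to the original law.*

*(b) With $c_i=H|B_i|N_i=O(\sqrt{N_i})$ and covariances computed under the original law, we have under $\mathbb P_t$*
$$\|M_i^t\|^2-\|M_i\|^2=c_i+t\operatorname{Cov}(\Delta,\|x_i\|^2)+O_P(1)+o_P(\|M_i\|),$$
$$\langle M_i^t-M_i,x_i\rangle=c_i+t\operatorname{Cov}(\Delta,\langle e_i,x_i\rangle)+O_P(1)+o_P(\|M_i\|+\sqrt{N_i}).$$

*(c) If $\mathcal E_0,\dots,\mathcal E_K$ are disjoint events determined by the data and independent randomization, and $0<K\ell'\le H$, then*
$$\limsup\frac1{K+1}\sum_{l=0}^K\mathbb P_{l\ell'}(\mathcal E_l)\le2\Phi(\ell'/2)-1+\frac1{K+1}.$$

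*Proof.* The variance condition gives $A_i^2\|M_i\|^2+B_i^2N_i=O(1)$. Part (b) follows by expanding the left-hand sides. The two covariances are $2A_i\|M_i\|^2+B_iN_i$ and $A_i\|M_i\|^2+B_iN_i$.

Under $\mathbb P_t$, the vector $x_i$ has law $N\{(1+tA_i)M_i,(1+H|B_i|+tB_i)I\}$. Put $\Delta_0=\frac H2\sum_i|B_i|(\|e_i\|^2-N_i)$. Expanding the Gaussian densities, the log-likelihood ratio against the original law is
$$\Delta_0+t\Delta-\tfrac12\operatorname{Var}(\Delta_0+t\Delta)+o_P(1).$$
Along subsequences, $(\Delta_0,\Delta)$ has a centered normal limit. This gives mutual contiguity, and so proves (a).

By Le Cam's third lemma, the log-likelihood ratio of $\mathbb P_t$ to $\mathbb P_0$ is $tZ-t^2/2+o_P(1)$, where $Z$ is asymptotically standard normal under $\mathbb P_0$. These likelihood ratios are uniformly integrable, by contiguity. The sum in (c) is at most the $\mathbb P_0$-expectation of their maximum over $t=0,\ell',\dots,K\ell'$. That expectation tends to $(K+1)\{2\Phi(\ell'/2)-1\}+2\Phi(-\ell'/2)$. ∎

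**Proof of Theorem 3.5.** Suppose, passing to a subsequence, that $\Pr(|\mathrm{CI}|\le\ell\rho\varsigma_c)\to1$. Choose $\ell'\in(\ell,2z_{1-\alpha/2})$. Choose $K$ so that the bound in Lemma A.3(c) is below $1-\alpha$, and put $H=K\ell'$.

In each case we construct a family as in Lemma A.3 whose target $\rho_t$ satisfies
$$\log(\rho_t/\rho)=c_*+t\varsigma_c+o_P(\varsigma_c),\qquad\mathbb P_t(\rho_t\in\mathrm{CI})\ge1-\alpha-o(1).\tag{A.8}$$
Here $c_*=O(\varsigma_c)$ is a constant. The quantity $\rho$ is computed with the original $\Theta$, so it is a function of the data.

This suffices. Let $\mathcal E_l$ be the event that $|\mathrm{CI}|\le\ell\rho\varsigma_c$ and that CI contains a point whose logarithm is within $(\ell'-\ell)\varsigma_c/3$ of $\log\rho+c_*+l\ell'\varsigma_c$. These events are eventually disjoint. By contiguity and (A.8), $\mathbb P_{l\ell'}(\mathcal E_l)\ge1-\alpha-o(1)$. This contradicts Lemma A.3(c).

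*The case $c=0$.* Take the blocks $Xv_0$ and $X(I-v_0v_0^\top)$, and let $\Delta=W_*/\varsigma_0$. Then $B_i=O\{1/(\lambda\varsigma_0)\}\to0$. Contiguity gives $\mathbb P_t(S)\to1$, so selective validity yields the coverage statement in (A.8).

Let $\Theta^t$ be the random mean, with corresponding values $\delta_t$ and $\lambda_t$. By contiguity, (A.7) holds under $\mathbb P_t$, as do the estimates on $s_1$, $\zeta$ and $f_j$ used to prove it. Lemma 3.3 allows any fixed $v_0$. So (A.7) also holds with $\Theta^t$ in place of $\Theta$ and with the same $v_0$. Subtracting the two statements gives
$$s(\delta_t-\delta)=\langle(\Theta^t-\Theta)v_0,Xv_0\rangle+o_P(\sqrt{n+\lambda}).$$
By Lemma A.3(b),
$$\log\frac{\rho_t}\rho=\frac{2s(\delta_t-\delta)}{\theta^2}-\frac{\lambda_t-\lambda}\lambda+o_P(\varsigma_0)=c_*+t\operatorname{Cov}(\Delta,W_*)+o_P(\varsigma_0).$$
The covariance equals $\varsigma_0$, which proves (A.8).

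*The case $c>0$.* By Markov's inequality, we can fix a sequence of values $w$ along which the conclusions of Lemma A.1, the divergence of the margin and the length bound all hold given $(w,S)$. We choose $w$ outside the null set in the proof of Theorem 3.1. Conditional coverage then holds for all values of $(\delta,\Theta_\circ,\Theta_\times)$ at once. We now reduce the conditional model to a Gaussian one.

Let $t_Y$ minimize $\psi_\delta$. Since $\psi_\delta'(s)=(\hat\delta-\delta)/\sigma_1^2=O_P(1)$ and $\psi_\delta''\ge\sigma_1^{-2}$, we have $t_Y-s=O_P(1)$. Hence there are sets $\mathcal G$ of matrices $Y$, of conditional probability tending to one, on which (A.3) holds uniformly with $t_0=t_Y$. By (A.6), their probability under $N(\Theta_\circ,\sigma_1^2I)$ also tends to one. On $\mathcal G$, put $\tilde s=\delta+\mathcal I(s-t_Y)$.

*Claim.* Suppose that $\delta'=\delta+O(1)$, and that $\mathcal G$ has probability tending to one under $N(\Theta'_\circ,\sigma_1^2I)$. Under these parameters, the conditional law of $(\tilde s,Y)$ is within $o(1)$ in total variation of
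$$N\{\delta',1/J_1(\bar\delta)\}\otimes N(\Theta_\circ',\sigma_1^2I).$$

To prove the claim, write $h=h_{\delta'}$. The function $\log\omega$ is jointly concave in $(t,y_1,\dots,y_{p-1})$ on its support, being a nonnegative combination of logarithms of positive linear forms. For $Y\in\mathcal G$, (A.1) shows that its gradient in $y$ at $(t_Y,y)$ eventually has norm at most one. Bound $\log\omega$ by its tangent plane there, integrate over $t$, and use Mirsky's inequality and Lemma A.2. This gives
$$h(Y')\le C\,h(Y)\,e^{\|Y'-Y\|}\qquad\text{for all }Y\in\mathcal G\text{ and all }Y'.$$

Work under $N(\Theta'_\circ,\sigma_1^2I)$, and let $h_*$ be a median of $h(Y)$ given $Y\in\mathcal G$. The sets $\mathcal G\cap\{h\ge h_*\}$ and $\mathcal A=\mathcal G\cap\{h\le h_*\}$ eventually have probability at least $1/3$. Thus $\mathbb Eh\ge h_*/3$ and $h\le Ch_*e^{\operatorname{dist}(\cdot,\mathcal A)}$. Gaussian concentration now gives $\mathbb Eh^2=O\{(\mathbb Eh)^2\}$. By Cauchy–Schwarz, $\mathcal G$ has probability tending to one under the reweighted law as well.

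On $\mathcal G$, the matrix $Y$ is eventually $\delta'$-regular, so (A.6) proves the claim for $Y$. The conditional law of $\tilde s$ follows from (A.4), since $\psi'_{\delta'}(t_Y)=(\delta-\delta')/\sigma_1^2$. This proves the claim.

Adjoin $X^{(2)}$ to the Gaussian model in the claim, and evaluate $J_1$ and $J$ at $\bar\delta$. The following three blocks are sufficient and independent, with identity covariance:
$$\frac{J_1\tilde s+\gamma\langle X^{(2)},w\rangle}{\sqrt J},\qquad X_\circ,\qquad\sqrt\gamma\,X^{(2)}_\times .$$
Their means are $\sqrt J\delta'$, $\Theta_\circ'$ and $\sqrt\gamma\,\Theta_\times'$. The rest of the data acts as independent randomization.

Apply Lemma A.3 with $\Delta=W(\vartheta)/\varsigma_c$, where $Z_1$ is replaced by $\sqrt{J_1}(\tilde s-\delta)$. Then $B_1=0$, and $B_2,B_3=O\{1/(\gamma\lambda\varsigma_c)\}\to0$. Moreover,
$$\delta_t-\delta=\frac{t(2/\delta-2\delta/\lambda)}{J\varsigma_c}=O(1).$$
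By Lemma A.3(b) and $1/\gamma=o(\lambda\varsigma_c)$,
$$\mu_t-\mu+\nu_t-\nu=-\lambda c_*-\frac{tV(\mu,\nu)}{\lambda\varsigma_c}+o_P(\lambda\varsigma_c)$$
for a constant $c_*=O(\varsigma_c)$. Substituting into the expansion of $\log(\rho_t/\rho)$ gives the first part of (A.8).

By contiguity, $\mathbb P_t(Y\in\mathcal G)\to1$. The claim therefore applies to the random parameters with probability tending to one. It transfers both the coverage of CI and the length bound to the Gaussian model. This gives the second part of (A.8). ∎

**Proof of Corollary 3.6.** We have $1/\bar\delta^2=1/\theta^2+O(n/\lambda^2)$, $\ \theta^2-\bar\delta^2=O(n)$ and $1/J(\bar\delta)=1+O\{n/(n+\lambda)\}$. Hence
$$\lambda^2\varsigma_c^2=\frac{4\lambda^2}{\theta^2}-4\lambda+2np+\frac{2N_\times}{\gamma^2}+O(n/\gamma),\qquad\lambda^2\varsigma_0^2=\frac{4\lambda^2}{\theta^2}-4\lambda+2np+O(n).$$
If $c\to0$, the difference is asymptotic to $2N_\times/\gamma^2\asymp n/c^4$. Since $\lambda^2\varsigma_0^2\asymp np+\lambda$, it is negligible exactly when $c^4(p+\lambda/n)\to\infty$. ∎
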